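\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,enumerate}

\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\FD}{\mathbf{FD}}
\newcommand{\perf}{{\mathrm{perf}}}
\newcommand{\isom}{\simeq}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Fields of transcendence degree one are universal}
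\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every characteristic, isomorphism of fields of transcendence degree~$1$ is a universal essentially countable Borel equivalence relation. Thomas and Velickovic proved this in characteristic~$0$ and transcendence degree~$13$. In characteristic~$0$ we also show that, for every $r$, the fields of transcendence degree $r$ admit a Turing computable embedding into those of transcendence degree~$1$. Like Miller, Poonen, Schoutens, and Shlapentokh, we record combinatorial data by adjoining points of curves. The points are attached to a tree of algebraic correspondences, so that they cost no transcendence degree.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fields of finite transcendence degree}

Let $p$ be $0$ or a prime. Let $\FD_n^p$ be the class of fields with domain $\omega$, characteristic $p$, and transcendence degree $n$ over the prime field. Let $\Gamma$ be the free group of rank~$2$, and let $E_\infty$ be the relation of being left translates of each other, on subsets of $\Gamma$. Every countable Borel equivalence relation is Borel reducible to $E_\infty$ \cite{DJK}. (Definitions are recalled in Section~\ref{S:notation}.) Our main result is the following.

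\begin{theorem}\label{T:main}
For every $p$ and every $n\ge1$, isomorphism on $\FD_n^p$ is Borel bireducible with $E_\infty$.
\end{theorem}

An algebraic extension of a prime field is classified by the set of integer polynomials having a root in it. So isomorphism is smooth for $n=0$, and Theorem~\ref{T:main} says that a single transcendental already makes it as complicated as it can be in finite transcendence degree. The reduction that we construct also respects embeddings:

\begin{theorem}\label{T:subsets}
For every $p$ and every $n\ge1$, there is a Borel map $S\mapsto K_S$ from subsets of $\Gamma$ to $\FD_n^p$ such that for all $S,S'\subseteq\Gamma$,
\begin{enumerate}[\upshape (a)]
\item $K_S\isom K_{S'}$ if and only if $\gamma S=S'$ for some $\gamma\in\Gamma$;
\item $K_S$ embeds in $K_{S'}$ if and only if $\gamma S\subseteq S'$ for some $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

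\subsection{Computable embeddings}

By Theorem~\ref{T:main}, the classes $\FD_n^p$ with $n\ge1$ are Borel reducible to one another. The reductions obtained in this way pass through $E_\infty$, and there is no reason for them to be computable. A second construction gives computable ones in characteristic~$0$.

\begin{theorem}\label{T:computable}
For all $r,n\ge1$, there is a Turing computable embedding of $\FD_r^0$ into $\FD_n^0$.
\end{theorem}

Ho, Knight, and Miller \cite{HKM} gave a Turing computable embedding of the torsion-free abelian groups of rank $r$ into $\FD_r^0$. Composing it with ours yields the following.

\begin{corollary}
For every $r\ge1$, there is a Turing computable embedding of the class of torsion-free abelian groups of rank $r$ into $\FD_1^0$.
\end{corollary}

\subsection{Related work}

Friedman and Stanley \cite{FS} showed that the countable fields of any given characteristic form a Borel complete class. Their fields have infinite transcendence degree, and necessarily so: Hjorth and Kechris \cite{HK} showed that in finite transcendence degree isomorphism is essentially countable. They conjectured that it is universal among such relations. Thomas and Velickovic \cite{TV} proved the conjecture, using fields of characteristic~$0$ and transcendence degree~$13$.

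This left the question of what happens in smaller transcendence degree. For torsion-free abelian groups, the complexity increases strictly with the rank \cite{Thomas}, so one might have expected the classes $\FD^0_1,\FD^0_2,\ldots$ to increase for some time before reaching the top. Ho, Knight, and Miller \cite{HKM} returned to this comparison, and constructed Turing computable embeddings of $\FD_r^0$ into $\FD_{r+1}^0$. To our knowledge, it has remained open whether $13$ can be lowered, and whether there are computable embeddings in the opposite direction. Theorems \ref{T:main} and~\ref{T:computable} settle both questions.

Our construction resembles the functor from graphs to fields of Miller, Poonen, Schoutens, and Shlapentokh \cite{MPSS}. They represent a vertex by a point of a curve. They record the edges by adjoining points of further curves of genus greater than~$1$, which depend on the coordinates of the vertices. The graph can be read off from the field because no unintended points appear. Each of their points raises the transcendence degree by~$1$, and this independence is what allows them to exclude unintended points by the de Franchis--Severi theorem.

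We borrow the aim of recovering vertices from points of curves, but our construction differs in two ways. First, our vertices are algebraic over one another: they lie on a tree whose edges are algebraic correspondences, and which has enough symmetry that no vertex is distinguished. Second, each piece of data is recorded on infinitely many curves, so that unintended points can be excluded by ramification.

Some other ingredients have a longer history. Marking elements of a field by infinite algebraic extensions goes back at least to Fried and Koll\'ar \cite{FK}. Forcing the Galois group of a tower to be as large as possible by separating critical orbits is familiar from the study of iterates begun by Odoni \cite{Odoni}. Labelling each group element by the corresponding translate of a set is a standard device, as in \cite{DJK}.

\subsection{Structure of the paper}

Section~\ref{S:notation} fixes notation, and Section~\ref{S:curves} describes the curves. Section~\ref{S:construction} attaches a field to each colouring of a suitable set of vertices, which we call a scaffold, and shows how to recover the colours. Section~\ref{S:modular} builds a scaffold in every characteristic and proves Theorems \ref{T:main} and~\ref{T:subsets}. Section~\ref{S:free} builds a more symmetric scaffold in characteristic~$0$, and Section~\ref{S:computability} uses it to prove Theorem~\ref{T:computable}. A few facts about fields are collected in the appendix.

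\section{Notation and definitions}\label{S:notation}

\subsection{Reducibility}

Let $E$ and $E'$ be equivalence relations on standard Borel spaces. A \defi{Borel reduction} of $E$ to $E'$ is a Borel map $f$ such that $x\mathrel{E}y$ if and only if $f(x)\mathrel{E'}f(y)$. A relation is \defi{essentially countable} if it is Borel reducible to a Borel equivalence relation with countable classes, and \defi{smooth} if it is Borel reducible to equality of reals.

A \defi{Turing computable embedding} \cite{KMV} of one class of structures into another is a Turing functional $\Phi$ taking atomic diagrams of members of the first class to atomic diagrams of members of the second, such that $M\isom M'$ if and only if $\Phi(M)\isom\Phi(M')$.

\subsection{Fields and places}

Let $k$ be an algebraic closure of the prime field of characteristic $p$, and let $\Omega$ be an algebraic closure of $k(t)$. Every automorphism of $\Omega$ preserves $k$ as a set. For $u\in\Omega\setminus k$, the fixed field of $\Aut(\Omega/k(u))$ is the perfect closure $k(u)^\perf$.

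By a \defi{place} we mean a nontrivial place of $\Omega$ over $k$. The value of $u$ at a place $P$ is $u(P)\in\PP^1(k)$. For $u\in\Omega\setminus k$ and $b\in k$, define the nonempty set
\[
Z(u,b)=\{P: u(P)=b\}.
\]
For $\sigma\in\Aut(\Omega/k)$ we have $\sigma Z(u,b)=Z(\sigma u,b)$.

Suppose that $k\subsetneq R\subseteq F\subseteq\Omega$. Let $I_P(R)$ be the stabilizer of $P$ in the profinite group $\Aut(\Omega/R)$. If $F/R$ is Galois, its \defi{inertia group} at $P$ is the image of $I_P(R)$ in $\Gal(F/R)$. For a prime $q$, call $F/R$ \defi{$q$-prime} if the supernatural index $[I_P(R):I_P(F)]$ is prime to $q$ for every $P$.

\section{Curves}\label{S:curves}

Let $N$ be an odd positive integer not divisible by $p$, and let $j\in\Omega\setminus k$. Choose an elliptic curve $E$ over $k(j)$ with invariant $j$. Let $M_N(j)\subset\Omega$ be the field generated over $k(j)$ by the $x$-coordinates of the nonzero points of $E[N]$. It does not depend on $E$, and it is the function field of the modular curve $X(N)$ over $k$. In particular, $\theta M_N(j)=M_N(\theta j)$ for every automorphism $\theta$ of $\Omega$. The following facts are classical; see \cite{Igusa} or \cite{KM}.

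\begin{lemma}\label{L:Igusa}
\hfill
\begin{enumerate}[\upshape (1)]
\item The extension $M_N(j)/k(j)$ is Galois, and its group is $\SL_2(\Z/N\Z)/\{\pm1\}$, through the action on $E[N]/\{\pm1\}$.
\item Its inertia group at $P$ is cyclic of order $N$ if $j(P)=\infty$, and has order dividing $12$ otherwise.
\item If $q>7$ is a prime different from $p$, then $X(q)$ has genus greater than $1$, and $G_q=\SL_2(\F_q)/\{\pm1\}$ is a nonabelian simple group of order $q(q^2-1)/2$.
\end{enumerate}
\end{lemma}

For a prime $q>7$ different from $p$, and for $b\in k$, let $Y_{q,b}$ be the curve $X(q)$, regarded as a cover of the $u$-line by means of $j=1/(u-b)$. For $u\in\Omega\setminus k$, put
\[
M_q(u,b)=M_q\bigl(1/(u-b)\bigr).
\]
Since the cover is Galois, a field $K$ with $k(u)\subseteq K\subseteq\Omega$ contains $M_q(u,b)$ if and only if $Y_{q,b}$ has a $K$-point above $u$.

\begin{lemma}\label{L:base change}
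Let $F/k(u)$ be a $q$-prime extension. Then $M_q(u,b)F/F$ has Galois group $G_q$. Its inertia group at $P$ has order divisible by $q$ if and only if $P\in Z(u,b)$.
\end{lemma}

\begin{proof}
The second assertion follows from Lemmas \ref{L:Igusa}(2) and~\ref{L:q-prime}(4). These lemmas also show that $\Gal(M_q(u,b)F/F)$ contains the inertia group of $M_q(u,b)/k(u)$ at every $P\in Z(u,b)$. Those inertia groups form a conjugacy class of nontrivial subgroups of the simple group $G_q$, so they generate it.
\end{proof}

\section{Construction of the fields}\label{S:construction}

\subsection{Scaffolds}

\begin{definition}\label{D:scaffold}
A \defi{scaffold} consists of a countable set $V$ of \defi{vertices}, a group $\calG$ acting on $V$, and elements $t_v\in\Omega\setminus k$ for $v\in V$, satisfying the conditions below. Here $K_0=k(t_v:v\in V)$, and $\calG_v$ is the stabilizer of $v$.
\begin{enumerate}[\upshape (S1)]
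\item Each $g\in\calG$ induces a $k$-automorphism of $K_0$ with $t_v\mapsto t_{gv}$. For each $v$, the extension $K_0/k(t_v)$ is Galois, and all its automorphisms are induced by $\calG_v$.
\item For each $v$ and each prime $q>7$, the extension $K_0/k(t_v)$ is $q$-prime.
\item The group $\calG_v$ fixes no vertex other than $v$. The pointwise stabilizer of a finite set of vertices fixes only finitely many vertices.
\item There is an infinite set $B\subseteq k$ such that $Z(t_v,b)\ne Z(t_w,b)$ whenever $b\in B$ and $v\ne w$.
\end{enumerate}
\end{definition}

By (S4), the elements $t_v$ are distinct. Moreover,
\begin{equation}\label{E:distinct}
k(t_v)^\perf=k(t_w)^\perf\quad\Longrightarrow\quad v=w,
\end{equation}
because the hypothesis implies that $\calG_v$ fixes $t_w$, and hence fixes $w$.

\subsection{Construction}

Fix a scaffold. Partition the primes greater than $7$ and different from $p$ into infinite sets $\Pi_c$, for $c\in\omega$. For these primes $q$, choose distinct elements $b_q\in B$.

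A \defi{colouring} is a subset $A\subseteq V\times\omega$. Write $A_v=\{c:(v,c)\in A\}$ for the set of colours of $v$. The group $\calG$ acts on colourings through its action on $V$. Define $K_A\subset\Omega$ to be the compositum of $K_0$ and all the fields
\[
M_q(t_v,b_q)\qquad\text{with } (v,c)\in A \text{ and } q\in\Pi_c.
\]
Thus giving $v$ the colour $c$ amounts to adjoining a point above $t_v$ on each of the curves $Y_{q,b_q}$ with $q\in\Pi_c$. The field $K_A$ has transcendence degree $1$ over the prime field.

\subsection{Properties}

We first show that no unintended points appear. An embedding of fields may move the constants $b_q$, so we allow other constants in their place.

\begin{proposition}\label{P:points}
Let $A$ be a colouring, let $c\in\omega$, and let $u\in K_A\setminus k$. Let $b'_q\in k$, for $q\in\Pi_c$, be distinct. Suppose that $Y_{q,b'_q}$ has a $K_A$-point above $u$ for every $q\in\Pi_c$. Then there is a vertex $v$ such that $c\in A_v$ and $k(u)^\perf=k(t_v)^\perf$. If $b'_q=b_q$ for all $q$, then $u=t_v$.
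\end{proposition}

\begin{proof}
The element $u$ lies in a field $F$ generated over $K_0$ by finitely many of the fields used to define $K_A$. The extension $F/K_0$ is finite and Galois. Fix a vertex $v_0$, and let $L$ be generated over $k$ by $t_{v_0}$, $u$, and finitely many generators of $F/K_0$. Then $F=LK_0$, and $L$ is finite over both $k(u)$ and $k(t_{v_0})$.

Let $q\in\Pi_c$ be greater than $[F:K_0]$ and $[L:k(u)]$. We apply Lemma~\ref{L:q-prime} and (S2). The tower $k(t_v)\subseteq K_0\subseteq F$ shows that $F/k(t_v)$ is $q$-prime for every $v$. The tower $k(u)\subseteq L\subseteq LK_0$ shows that $F/k(u)$ is $q$-prime.

By Lemma~\ref{L:base change}, $M_q(u,b'_q)F/F$ has Galois group $G_q$. By hypothesis, this extension is contained in $K_A$. On the other hand, $K_A/F$ is the compositum of the extensions $M_{q'}(t_v,b_{q'})F/F$ occurring in the definition of $K_A$. Each of these has group $G_{q'}$ or is trivial: it has group $G_{q'}$ over $K_0$ by Lemma~\ref{L:base change}, and $F/K_0$ is Galois. By Lemma~\ref{L:simple}, $M_q(u,b'_q)F$ is one of them, and comparing orders gives $q'=q$. Thus
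\[
M_q(u,b'_q)F=M_q(t_{v(q)},b_q)F
\]
for some vertex $v(q)$ having the colour $c$. Now compute, in two ways, the places at which the inertia group of this extension of $F$ has order divisible by $q$. Lemma~\ref{L:base change} gives
\begin{equation}\label{E:fibres}
Z(u,b'_q)=Z(t_{v(q)},b_q).
\end{equation}

Next we confine $v(q)$ to a finite set. The field $K_0\cap L$ is finite over $k(t_{v_0})$, so it is contained in $k(t_v:v\in V_0)$ for some finite set $V_0$ containing $v_0$. Let $g\in\calG$ fix $V_0$ pointwise. Since $K_0/k(t_{v_0})$ is Galois, the automorphism of $K_0$ induced by $g$ extends to some $\sigma\in\Aut(\Omega/L)$. This $\sigma$ fixes $u$, so it preserves the set in~\eqref{E:fibres}. Hence
\[
Z(t_{gv(q)},b_q)=Z(t_{v(q)},b_q),
\]
and $gv(q)=v(q)$ by (S4). By (S3), the vertices $v(q)$ therefore lie in a finite set independent of $q$.

So a single vertex $v$ satisfies $Z(u,b'_q)=Z(t_v,b_q)$ for infinitely many $q$. Both conclusions follow from Lemma~\ref{L:unicity}.
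\end{proof}

Fix $n\ge1$, and let $s=(s_1,\ldots,s_{n-1})$ be a tuple of indeterminates over $\Omega$. The field $K_A(s)$ has transcendence degree $n$.

\begin{theorem}\label{T:coding}
Let $A$ and $A'$ be colourings, and let $v$ be a vertex with $A_v\ne\emptyset$.
\begin{enumerate}[\upshape (a)]
\item If $gA\subseteq A'$ for some $g\in\calG$, then $K_A(s)$ embeds in $K_{A'}(s)$. If $gA=A'$, then these fields are isomorphic.
\item If $K_A(s)$ embeds in $K_{A'}(s)$, then $A_v\subseteq A'_w$ for some vertex $w$.
\item If $K_A(s)\isom K_{A'}(s)$, then $A_v=A'_w$ for some vertex $w$.
\end{enumerate}
\end{theorem}

\begin{proof}\hfill
\begin{enumerate}[\upshape (a)]
\item Extend the automorphism of $K_0$ induced by $g$ to $\Omega$. It maps $M_q(t_w,b_q)$ onto $M_q(t_{gw},b_q)$ for all $w$ and $q$, so it maps $K_A$ onto $K_{gA}$.

\item Let $\theta\colon K_A(s)\to K_{A'}(s)$ be an embedding. It maps $k$ onto $k$. The field $K_A$ is algebraic over the function field of a curve of positive genus, namely $M_q(t_v,b_q)$ for a suitable $q$. Every rational map from a projective space to a smooth curve of positive genus is constant, so $\theta$ maps this function field into $K_{A'}$. Since $K_{A'}$ is algebraically closed in $K_{A'}(s)$, we obtain $\theta K_A\subseteq K_{A'}$.

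Extend $\theta|_{K_A}$ to an automorphism of $\Omega$, and put $u=\theta t_v$. If $c\in A_v$, then $K_{A'}$ contains $\theta M_q(t_v,b_q)=M_q(u,\theta b_q)$ for every $q\in\Pi_c$. Proposition~\ref{P:points} gives a vertex $w$ with $c\in A'_w$ and $k(u)^\perf=k(t_w)^\perf$. By~\eqref{E:distinct}, $w$ does not depend on $c$.

\item Take $\theta$ in (b) to be an isomorphism. Applying the same argument to $\theta^{-1}$ and $w$ gives a vertex $v'$ with $A'_w\subseteq A_{v'}$ and $k(t_{v'})^\perf=\theta^{-1}k(t_w)^\perf=k(t_v)^\perf$. By~\eqref{E:distinct}, $v'=v$.\qedhere
\end{enumerate}
\end{proof}

\section{The modular scaffold}\label{S:modular}

\subsection{Construction}

Choose $\ell\in\{5,7\}$ different from $p$. Let $E$ be an elliptic curve over $\Omega$ with invariant $t$, and let $W\isom\Q_\ell^2$ be its rational $\ell$-adic Tate module. Each lattice $\Lambda\subset W$ is the Tate module of an elliptic curve $E_\Lambda$ that is $\ell$-power isogenous to $E$. The isomorphism class of $E_\Lambda$ depends only on the homothety class $v$ of $\Lambda$. Let $V$ be the set of these classes, let $t_v=j(E_\Lambda)$, and let $\calG=\SL(W)$.

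The set $V$ is the vertex set of the Bruhat--Tits tree \cite[Chapter~II]{Serre}. The group $\calG$ acts on this tree without inversions, and $\calG_v=\SL(\Lambda)$ acts transitively on each sphere centred at $v$. The vertices at distance $d\ge1$ from $v$ correspond to the quotients of $E_\Lambda$ by its $(\ell+1)\ell^{d-1}$ cyclic subgroups of order $\ell^d$.

\begin{proposition}\label{P:modular}
These data form a scaffold.
\end{proposition}

\begin{proof}
(S1) and (S2). Let $v$ be the class of $\Lambda$. The field $K_0$ is contained in $\bigcup_d M_{\ell^d}(t_v)$. By Lemma~\ref{L:Igusa}(1), it is Galois over $k(t_v)$, and its automorphisms over $k(t_v)$ are exactly the maps $t_w\mapsto t_{gw}$ with $g\in\SL(\Lambda)$. By Lemma~\ref{L:Igusa}(2), the orders of its inertia groups involve only the primes $2$, $3$, and $\ell$.

It remains to realize an arbitrary $g\in\calG$. This is the usual Hecke action, and we recall the argument. Choose $\sigma\in\Aut(\Omega/k)$ with $\sigma t_v=t_{gv}$, and an isomorphism $\sigma E_\Lambda\isom E_{g\Lambda}$. Together they induce a linear automorphism $h$ of $W$ such that $h\Lambda=g\Lambda$ and $\sigma t_w=t_{hw}$ for all $w$. The Weil pairings of $E_\Lambda$ and $E_{g\Lambda}$, viewed as pairings on $W$, differ by a power of $\ell$. They are unimodular on lattices of the same volume, so they coincide. Since $\sigma$ fixes the roots of unity, $h$ preserves this pairing. Thus $g^{-1}h\in\SL(\Lambda)$. Both $h$ and $g^{-1}h$ are realized by automorphisms of $K_0$, so $g$ is too.

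(S3). The first assertion follows from transitivity on spheres. For the second, choose a basis of $W$, with matrix units $E_{ij}$. The pointwise stabilizer of a finite set of vertices contains $1+\ell^dE_{12}$ and $1+\ell^dE_{21}$ for some $d\ge0$. A lattice whose class is fixed by these two matrices is preserved by them, and hence is preserved by $\ell^{2d}M_2(\Z_\ell)$. Such lattices fall into finitely many classes.

(S4). Let $B$ be the set of $b\in k$ that are not supersingular $j$-invariants; if $p=0$, then $B=k$. Suppose that $b\in B$ and $Z(t_v,b)=Z(t_w,b)$ with $v\ne w$. Let $H$ be generated by $\calG_v$ and $\calG_w$. Then $Z(t_{gv},b)=Z(t_v,b)$ for all $g\in H$. The group $H$ fixes no vertex, by (S3), so the orbit $Hv$ is unbounded. As $Hv$ is stable under $\calG_v$, it contains the whole sphere of radius $d$ about $v$ for arbitrarily large $d$.

Reduce at a place in $Z(t_v,b)$, and let $E_b$ be the elliptic curve over $k$ with invariant $b$. For these values of $d$, every quotient of $E_b$ by a cyclic subgroup of order $\ell^d$ has invariant $b$. So $E_b$ has at least $\ell^d$ endomorphisms of degree $\ell^d$. But the degree is a positive definite quadratic form on the endomorphism ring of $E_b$, which has rank at most $2$. It therefore takes the value $\ell^d$ only $O(\ell^{d/2})$ times. This is a contradiction.
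\end{proof}

\subsection{Universality}

\begin{proof}[Proof of Theorem~\ref{T:subsets}]
Use the modular scaffold. Embed $\Gamma$ in $\SL_2(\Q_\ell)$ as a discrete (Schottky) subgroup. Being discrete and torsion-free, it acts freely on $V$; see \cite[Chapter~II, \S1]{Serre}. Fix a vertex $v_0$, and identify the set $\omega$ of colours with $\{*\}\sqcup\Gamma$. For $S\subseteq\Gamma$, define a colouring $A^S$ by
\[
A^S_{\gamma v_0}=\{*\}\cup\gamma^{-1}S\qquad(\gamma\in\Gamma),
\]
the vertices outside $\Gamma v_0$ receiving no colour. Put $K_S=K_{A^S}(s)$.

We have $\gamma A^S=A^{\gamma S}$, and $A^S$ increases with $S$. So Theorem~\ref{T:coding}(a) gives the ``if'' directions. Conversely, if $K_S$ embeds in $K_{S'}$, then Theorem~\ref{T:coding}(b) applied to $v_0$ gives $\{*\}\cup S\subseteq A^{S'}_w$ for some $w$. The vertex $w$ has a colour, so $w=\gamma v_0$ for some $\gamma$, and $S\subseteq\gamma^{-1}S'$. If $K_S\isom K_{S'}$, then Theorem~\ref{T:coding}(c) gives $S=\gamma^{-1}S'$ in the same way.

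Finally, for each element $x$ of the countable field $\Omega(s)$, the set of $S$ with $x\in K_S$ is open. Listing $K_S$ in the order given by a fixed enumeration of $\Omega(s)$ therefore produces a field with domain $\omega$ that depends on $S$ in a Borel way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Theorem~\ref{T:subsets}(a) reduces $E_\infty$ to isomorphism on $\FD_n^p$. The other direction is due to Hjorth and Kechris \cite{HK}, and their criterion applies in every characteristic. It states that isomorphism of countable models of an $L_{\omega_1\omega}$-sentence is essentially countable, provided that for some countable fragment, every such model has a finite tuple whose theory in that fragment is $\aleph_0$-categorical. Take a fragment containing the formula ``$x_1,\ldots,x_n$ is a transcendence basis'', and apply Lemma~\ref{L:type}. Every essentially countable relation is Borel reducible to $E_\infty$ by \cite{DJK}.
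\end{proof}

\section{The free scaffold}\label{S:free}

In this section and the next, $p=0$ and $k=\Qbar\subset\C$. For Theorem~\ref{T:computable} we need a tree in which arbitrarily many edges at a vertex can be permuted freely, and independently of what happens at the other vertices.

\subsection{Construction}

Let $e\mapsto\bar e$ be the involution of $\omega$ exchanging $2i$ and $2i+1$ for all $i$. Fix a computable sequence of integers $m_e\ge3$. Let $\calT$ be the tree whose oriented edges are labelled by elements of $\omega$ in such a way that
\begin{itemize}
\item reversing an edge changes its label from $e$ to $\bar e$; and
\item exactly $m_e$ edges with label $e$ leave each vertex.
\end{itemize}
Let $V$ be its vertex set, and let $\calG$ be its group of label-preserving automorphisms. Since each $m_e$ is finite, every label-preserving isomorphism between subtrees of $\calT$ extends to an element of $\calG$.

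Let $D_e$ and $C_e$ be the open discs in $\C$ of radius $1/3$ centred at $e$ and $e+\sqrt{-1}$, respectively. All these discs are disjoint. Put $D=\bigcup_eD_e$. Define $H_e\subset\PP^1(\C)$ by $|z|<1$ if $e$ is even, and by $|z|>1$ if $e$ is odd. Thus $H_e\cap H_{\bar e}=\emptyset$.

\begin{lemma}\label{L:functions}
There is a computable sequence of rational functions $f_e\in k(z)$ such that
\begin{enumerate}[\upshape (1)]
\item $f_e$ has degree $m_e$ and is simply branched, that is, each fibre has at least $m_e-1$ points;
\item the critical values of $f_e$ lie in $C_e$; and
\item $f_e$ maps $\PP^1(\C)\setminus H_e$ injectively into $D_e$.
\end{enumerate}
\end{lemma}

\begin{proof}
A general rational function $h\in k(z)$ of degree $m_e$ is simply branched, and $h(\infty)$ is not one of its critical values. After composing $h$ with a M\"obius transformation over $k$, we may assume that $h(\infty)=e$ and that the critical values lie in $C_e$. For a large integer $N$, the function $h$ maps the region $|z|\ge N$ injectively into $D_e$. Take $f_e(z)=h(Nz)$ if $e$ is even, and $f_e(z)=h(N/z)$ if $e$ is odd. Conditions (1)--(3) are decidable, by the decidability of real closed fields, so a suitable $f_e$ can be found by a search.
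\end{proof}

The monodromy group of $f_e$ is transitive and generated by transpositions, so it is the full symmetric group on $m_e$ letters.

A \defi{realization} of $\calT$ assigns an element $t_v\in\Omega\setminus k$ to each vertex $v$ and an element $z_\epsilon\in\Omega$ to each unoriented edge $\epsilon$, subject to the following rule. For each $v$ and $e$, the elements $z_\epsilon$ attached to the edges leaving $v$ with label $e$ are the $m_e$ roots of $f_e(z)=t_v$.

Realizations exist. Start with $t_{v_0}=t$ at some vertex $v_0$, and work outward. If $\epsilon$ leads from $v$ to $w$ with label $e$, and $z_\epsilon$ has been chosen, put $t_w=f_{\bar e}(z_\epsilon)$. Then distribute the unused roots of the equations $f_{e'}(z)=t_w$ among the other edges at $w$. This procedure is computable in a computable presentation of $\Omega$.

\subsection{Properties}

\begin{lemma}\label{L:ping-pong}
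Fix a realization and a place $P$. If $t_v(P)\notin D$, then $t_w(P)\in D$ for every vertex $w\ne v$.
\end{lemma}

\begin{proof}
Orient all edges away from $v$. We show by induction on the distance from $v$ that $z_\epsilon(P)\in H_e$ for each edge $\epsilon$ with label $e$. For the edges leaving $v$, this follows from Lemma~\ref{L:functions}(3).

Suppose that it holds for an edge $\epsilon$ with label $e$ and endpoint $w$. Then $z_\epsilon(P)\notin H_{\bar e}$, so
\[
t_w(P)=f_{\bar e}(z_\epsilon(P))\in D_{\bar e}.
\]
Let $\epsilon'$ be another edge at $w$, leaving $w$ with label $e'$. If $e'\ne\bar e$, then $t_w(P)\notin D_{e'}$, so $z_{\epsilon'}(P)\in H_{e'}$. If $e'=\bar e$, then $t_w(P)$ is not a critical value of $f_{\bar e}$, so $z_{\epsilon'}(P)$ and $z_\epsilon(P)$ are distinct points of the fibre above it. At most one point of that fibre lies outside $H_{\bar e}$, so $z_{\epsilon'}(P)\in H_{\bar e}$. This completes the induction, and the displayed formula proves the lemma.
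\end{proof}

Exhaust $\calT$ by finite subtrees $\{v_0\}=S_0\subset S_1\subset\cdots$, where $S_{i+1}$ is obtained from $S_i$ by choosing a vertex $v\in S_i$ and a label $e$, and adding all the missing edges that leave $v$ with label $e$. For each $v\in S_i$ and each $e$, the tree $S_i$ then contains none, exactly one, or all of the edges leaving $v$ with label $e$.

\begin{lemma}\label{L:unique}
Given two realizations $(t_v,z_\epsilon)$ and $(t'_v,z'_\epsilon)$, there is a $k$-isomorphism between the fields they generate such that $t_v\mapsto t'_v$ and $z_\epsilon\mapsto z'_\epsilon$ for all $v$ and $\epsilon$.
\end{lemma}

\begin{proof}
Let $L_i$ be generated over $k$ by the elements that the first realization attaches to $S_i$. We define the isomorphism on $L_i$ by induction, the case $L_0=k(t_{v_0})$ being clear. Suppose that $S_{i+1}$ is obtained from $S_i$ by means of the pair $(v,e)$. Then $L_{i+1}=ML_i$, where $M$ is the splitting field of $f_e(z)=t_v$ over $k(t_v)$. It suffices to prove that $\Gal(L_{i+1}/L_i)$ is the full symmetric group on the roots attached to the new edges, for then these roots can be matched with their counterparts in any order.

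If $S_i$ contains no edge leaving $v$ with label $e$, put $R=k(t_v)$. If it contains one such edge $\epsilon$, put $R=k(z_\epsilon)$. In both cases $R\subseteq L_i\cap M$, and $\Gal(M/R)$ is the symmetric group in question. So we must prove that $L_i\cap M=R$. Since $R$ is a rational function field over an algebraically closed field, it is enough to show that $(L_i\cap M)/R$ is unramified at every place $P$.

If $t_v(P)$ is not a critical value of $f_e$, then $M/R$ is unramified at $P$. Otherwise $t_v(P)\in C_e$. Working outward from $v$, we obtain $L_i$ from $R$ by successively adjoining roots of equations $f_{e'}(z)=t_w$ with $(w,e')\ne(v,e)$. In none of these is $t_w(P)$ a critical value of $f_{e'}$. For $w=v$ this holds because $C_e\cap C_{e'}=\emptyset$, and for $w\ne v$ it holds because $t_w(P)\in D$ by Lemma~\ref{L:ping-pong}. So $L_i/R$ is unramified at $P$.
\end{proof}

\begin{proposition}\label{P:free}
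For any realization, $V$, $\calG$, and $(t_v)$ form a scaffold. In \textup{(S4)} one may take $B$ to be the set of negative integers.
\end{proposition}

\begin{proof}
(S1). For $g\in\calG$, the family $(t_{gv},z_{g\epsilon})$ is again a realization, so Lemma~\ref{L:unique} provides the automorphism $t_v\mapsto t_{gv}$. If $\sigma\in\Aut(\Omega/k(t_v))$, then $(\sigma t_w,\sigma z_\epsilon)$ is a realization having the same value at $v$ as the given one. Matching roots outward from $v$ produces $g\in\calG_v$ with $\sigma t_w=t_{gw}$ for all $w$.

(S2). The field $K_0$ lies in the union of a tower over $k(t_v)$ in which each step is a base change of the splitting field of some $f_e(z)=t_w$ over $k(t_w)$. The inertia groups of these splitting fields have order at most $2$. Apply Lemma~\ref{L:q-prime}.

(S3). A finite set of vertices is contained in some $S_i$. The path from $S_i$ to a vertex outside it begins with one of at least $m_e-1\ge2$ edges that are not in $S_i$ and share the same origin and label $e$. These edges can be permuted while fixing $S_i$ pointwise. So the pointwise stabilizer of $S_i$ fixes only the vertices of $S_i$. The same argument applies with $\{v\}$ in place of $S_i$.

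(S4). If $b$ is a negative integer, then $b\notin D$. By Lemma~\ref{L:ping-pong}, the nonempty sets $Z(t_v,b)$ for $v\in V$ are pairwise disjoint.
\end{proof}

\section{Computability}\label{S:computability}

Fix $r,n\ge1$. We first attach a colouring of a free scaffold to each field in $\FD_r^0$, and then show that the associated field can be computed.

\subsection{The tree of transcendence bases}

Let $W_0,W_1,\ldots$ list without repetition the closed $\Q$-irreducible subvarieties of $\mathbb{A}^r_\Q\times\mathbb{A}^r_\Q$ that have dimension $r$ and dominate both factors. Choose $m_{2i},m_{2i+1}\ge3$ to be at least the degrees of the first and second projections of $W_i$, respectively. The standard algorithms for prime decomposition and elimination make these data computable. Let $\calT$ be the resulting tree, with a computable realization. Take $b_q=-q$, and choose the sets $\Pi_c$ computably. Identify the colours with the existential formulas in $r$ free variables in the language of rings.

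Let $K\in\FD_r^0$. Form a graph whose vertices are the transcendence bases $a\in K^r$. For each $i$ and each pair of bases $(a,a')\in W_i(K)$, put an edge from $a$ to $a'$ with label $2i$, whose reverse has label $2i+1$. Loops and multiple edges are allowed. This graph is connected, because any pair of bases is a generic point of some $W_i$.

If $a$ is a basis, and $a'\in K^r$ is any tuple with $(a,a')\in W_i(K)$, then $(a,a')$ is a generic point of $W_i$. So $a'$ is automatically a basis, and for given $a$ there are at most $m_{2i}$ such tuples $a'$. The same holds with the factors exchanged. Thus at most $m_e$ edges with label $e$ leave any vertex. Moreover, the edges at a given basis can be enumerated from the atomic diagram of $K$.

Let $T(K)$ be the universal covering tree of this graph, and choose a label-preserving embedding of $T(K)$ into $\calT$. Give each vertex of $T(K)$ lying above the basis $a$ all the existential formulas true of $a$ in $K$ as its colours. Give the remaining vertices of $\calT$ no colour. Call this colouring $A(K)$. Up to the action of $\calG$, it does not depend on the embedding.

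\begin{lemma}\label{L:invariant}
Let $K,K'\in\FD_r^0$. Then $K\isom K'$ if and only if $K_{A(K)}(s)\isom K_{A(K')}(s)$.
\end{lemma}

\begin{proof}
An isomorphism $K\to K'$ lifts to an isomorphism $T(K)\to T(K')$ preserving labels and colours. This extends to an element $g\in\calG$ with $gA(K)=A(K')$, so Theorem~\ref{T:coding}(a) applies.

Conversely, each vertex of $T(K)$ has at least one colour. If the two fields are isomorphic, then Theorem~\ref{T:coding}(c) gives a vertex of $T(K)$ and a vertex of $T(K')$ with the same colours. So some transcendence bases of $K$ and $K'$ satisfy the same existential formulas, and $K\isom K'$ by Lemma~\ref{L:type}.
\end{proof}

\subsection{The Turing functional}

\begin{proof}[Proof of Theorem~\ref{T:computable}]
By Lemma~\ref{L:invariant}, it suffices to compute a copy of $K_{A(K)}(s)$ uniformly from the atomic diagram of $K$.

Suppose first that a transcendence basis $a$ of $K$ is given. The vertices of $T(K)$ are the reduced edge paths starting at $a$, and we can enumerate them. We embed them in $\calT$ as they appear, always using the first available edge with the required label. We can also enumerate their colours. This gives an enumeration of $A(K)$, and hence of the subfield $K_{A(K)}(s)$ of the computable field $\Omega(s)$. Assigning the numbers $0,1,2,\ldots$ to the elements of this subfield as they appear, we output its atomic diagram.

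In general we must guess $a$. List $K^r$, and at each stage take as our guess the first tuple not yet seen to be algebraically dependent. Dependence is computably enumerable in $K$, so the guess changes finitely many times, and its final value is a transcendence basis. Run the procedure above with the current guess, ignoring any edge for which there is no room in $\calT$.

When the guess changes, only finitely many atomic sentences and negated atomic sentences have been output. They involve finitely many numbers, and they hold in the extension $\Omega(s)$ of $k$. By the Nullstellensatz, they also hold for some assignment of distinct elements of $k$ to these numbers, and we find one by a search. Since $k$ is contained in every $K_A(s)$, we may restart the procedure with the new guess, keeping this assignment as the beginning of the new numbering. Nothing that has been output needs to be retracted. After the last change of guess, the procedure builds a copy of $K_{A(K)}(s)$.
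\end{proof}

\begin{remark}
Proposition~\ref{P:points} recognizes a vertex by infinitely many existential conditions, where \cite{MPSS} needs only one. We therefore do not claim the computable equivalence of categories obtained there. Also, Section~\ref{S:free} uses an absolute value on $k$, and we have not proved the analogue of Theorem~\ref{T:computable} in characteristic $p>0$.
\end{remark}

\appendix
\section{Facts about fields}

\begin{lemma}\label{L:q-prime}
Let $q$ be a prime, and consider subfields of $\Omega$ properly containing $k$.
\begin{enumerate}[\upshape (1)]
\item An extension of degree less than $q$ is $q$-prime.
\item Towers, increasing unions, and subextensions of $q$-prime extensions are $q$-prime.
\item If $M/R$ is Galois and $q$-prime, and $F\supseteq R$, then $MF/F$ is $q$-prime.
\item If $M/R$ is finite Galois and $F/R$ is $q$-prime, then at each place the inertia group of $MF/F$ has index prime to $q$ in that of $M/R$.
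\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $[I_P(R):I_P(F)]\le[F:R]$, and (2) from the multiplicativity of indices. For (3) and (4), the inertia group of $MF/F$ is the image of $I_P(F)$ in $\Gal(M/R)$. It is a subgroup of the image of $I_P(R)$, of index dividing $[I_P(R):I_P(F)]$.
\end{proof}

\begin{lemma}\label{L:simple}
Let $N_i/F$, for $i\in I$, be Galois extensions with finite nonabelian simple groups. Every Galois subextension of their compositum having a finite simple Galois group is one of the $N_i$.
\end{lemma}

\begin{proof}
We may assume that $I$ is finite and that the $N_i$ are distinct. Every normal subgroup of a finite product of nonabelian simple groups is a product of some of the factors. By induction on $\#I$, it follows that the compositum has group $\prod_i\Gal(N_i/F)$. The same description of the normal subgroups then gives the result.
\end{proof}

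\begin{lemma}\label{L:unicity}
Let $u,u'\in\Omega\setminus k$. Let $(b_i)$ and $(b'_i)$ be infinite sequences in $k$, each with distinct terms, such that $Z(u,b_i)=Z(u',b'_i)$ for all $i$. Then $k(u)^\perf=k(u')^\perf$. If $b_i=b'_i$ for all $i$, then $u=u'$.
\end{lemma}

\begin{proof}
If $b_i=b'_i$ for all $i$, then $u-u'$ has infinitely many zeros on the curve with function field $k(u,u')$, so $u=u'$. In general, let $\sigma\in\Aut(\Omega/k(u))$. Then $\sigma$ preserves each $Z(u,b_i)$, so $Z(\sigma u',b'_i)=Z(u',b'_i)$ for all $i$. By the first case, $\sigma u'=u'$. Thus $u'\in k(u)^\perf$, and by symmetry $u\in k(u')^\perf$.
\end{proof}

\begin{lemma}\label{L:type}
Let $K,K'\in\FD_n^p$ have transcendence bases $a$ and $a'$ satisfying the same existential formulas. Then there is an isomorphism $K\to K'$ taking $a$ to $a'$.
\end{lemma}

\begin{proof}
Identify the subfields generated by $a$ and $a'$, and call this field $R$. By hypothesis, each finite subextension of $K/R$ has an $R$-embedding into $K'$, and it has only finitely many. By K\"onig's lemma, $K$ embeds in $K'$ over $R$. Similarly, $K'$ embeds in $K$ over $R$. Every $R$-endomorphism of an algebraic extension of $R$ is surjective, so both embeddings are isomorphisms.
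\end{proof}

\end{document}
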